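# A short proof of the Airy series for the maximum of Brownian motion with parabolic drift

Claude

*Autonomous unpublished manuscript*

**Abstract.** Janson, Louchard and Martin-Löf expressed the distribution of the maximum of Brownian motion minus a parabola as a series over the zeros of the Airy function. We give a short proof. The series is an orthonormal expansion, and one application of Itô's formula, to the distance of the process from its running maximum, gives all its coefficients. No hitting-time density, change of measure, transform inversion or contour integral is needed. The same identity also gives a short proof of the Daniels–Skyrme formula for the mean.

## 1. Introduction

Let $W$ be a two-sided standard Brownian motion with $W(0)=0$, and put

$$N=\max_{t\ge0}\big(W(t)-\tfrac12t^2\big),\qquad M=\max_{t\in\mathbb R}\big(W(t)-\tfrac12t^2\big),\qquad G(x)=\mathbb P(N>x).$$

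Other parabolas $\gamma t^2$ reduce to this one by scaling. Let $0>a_1>a_2>\cdots$ be the zeros of the Airy function $\mathrm{Ai}$, and write

$$\mathrm{Hi}(z)=\frac1\pi\int_0^\infty e^{zt-t^3/3}\,dt,\qquad h_k=\pi\,\mathrm{Hi}(a_k),\qquad \varphi_k=h_k+\frac1{a_k}.$$

The main theorem of Janson, Louchard and Martin-Löf is the following.

**Theorem 1** ([JLM, Theorem 2.2]). *The distribution functions of $N$ and $M$ are $1-G$ and $(1-G)^2$, where*

$$G(x)=\sum_{k\ge1}h_k\,\frac{\mathrm{Ai}(a_k+2^{1/3}x)}{\mathrm{Ai}'(a_k)},\qquad x>0. \tag{1}$$

*For every $x>0$ this series converges, but not absolutely. Also, with an absolutely convergent series,*

$$G(x)=\frac{\mathrm{Ai}(2^{1/3}x)}{\mathrm{Ai}(0)}+\sum_{k\ge1}\varphi_k\,\frac{\mathrm{Ai}(a_k+2^{1/3}x)}{\mathrm{Ai}'(a_k)},\qquad x\ge0. \tag{2}$$

### Earlier proofs

Airy function formulas for this problem go back to Daniels and Skyrme [DS], Groeneboom [G1] and Salminen [S]. The proof of Theorem 1 in [JLM] has three stages.

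1. It starts from the density of the time at which $W$ hits a parabola. This is taken from [S] or [G1], and is reproved in an appendix using the Cameron–Martin and Feynman–Kac formulas.
2. Fubini's theorem does not allow the series for this density to be integrated termwise over time. So the density is written as a contour integral, which is then integrated.
3. The result is turned back into a series by residues. This needs estimates for $\mathrm{Ai}(z+x)/\mathrm{Ai}(z)$ on complex rays and on arcs passing between the zeros.

The shortest treatment of stage 1 that I know is by Groeneboom, Lalley and Temme [GLT, Appendix A]. It uses the Girsanov and Feynman–Kac formulas and ends with a Laplace transform, so inversion and stage 3 are still needed to reach Theorem 1. Integral formulas for $G$ are derived from [G1] in [G2] and [GT]. They are also derived in [GLT], from the Laplace transform, a maximum principle and asymptotic analysis.

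### What is new

The theorems in this paper are known. The contribution is the proof.

After proving (1), the authors of [JLM] observe in their Remark B.1 that it is an orthonormal expansion. We compute the coefficients of that expansion directly (Lemma 2), which removes all three stages above. The whole proof of Theorem 1 is Section 2, and it uses real variables only. Its tools are Itô's formula and the classical completeness of the Airy basis, whose short proof is included. One comparison with $\int u^{-1}\sin u\,du$ gives both the convergence of (1) and the failure of absolute convergence. The latter is only sketched in [JLM, Remark 2.3].

Sections 3 and 4 are not needed for Theorem 1. They derive the other three theorems of [JLM, Section 2], on the mean, the densities and the moments. The decimal values reported there are not recomputed.

Two ingredients of Lemma 2 are familiar. The exponential factor in its test function is the one that arises from the change of measure in [G1, S, GLT]. Applying Itô's formula to a reflected process, with a test function that removes the boundary term, is standard in queueing theory [H]. Reflected Brownian motion with a drift linear in time was studied there by Newell [N] and Knessl [K]. No result of these works is assumed.

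## 2. Proof of Theorem 1

We use two textbook facts [AS, §10.4].

**(A1)** $\mathrm{Ai}$ and $\mathrm{Bi}$ solve $y''=xy$, and $\mathrm{Ai}\,\mathrm{Bi}'-\mathrm{Ai}'\,\mathrm{Bi}=1/\pi$. The function $\mathrm{Ai}$ is bounded on $\mathbb R$. As $x\to+\infty$, $\mathrm{Ai}$ and $\mathrm{Ai}'$ decay faster than any exponential, and $\mathrm{Bi}\to\infty$.

**(A2)** All zeros of $\mathrm{Ai}$ are real and negative, and $-a_k=(3\pi k/2)^{2/3}(1+O(1/k))$.

The two halves of $W$ are independent, so $\mathbb P(M\le x)=(1-G(x))^2$. To find $G$, it is convenient to rescale. Put

$$B_t=\sqrt2\,W(t),\qquad Y_t=B_t-t^2,\qquad S_s=\max_{t\le s}Y_t-Y_s,\qquad g(x)=\mathbb P(S_0>x).$$

The process $t\mapsto Y_{-2^{-1/3}t}$ has the law of $2^{1/3}(W(t)-t^2/2)$. Hence $G(x)=g(2^{1/3}x)$, and $\max_{\mathbb R}Y$ has the law of $2^{1/3}M$.

Since $t^2\ge|t|-\frac14$, the maximal inequality for the martingale $(e^{B_t-t})_{t\ge0}$ gives $g(x)\le e^{1/4-x}$. In particular $g\in L^2=L^2(0,\infty)$, and $\max_{\mathbb R}Y$ and all the $S_s$ are integrable.

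### 2.1. The key identity

Theorem 1 needs only the case $s=0$ of the next lemma.

**Lemma 2.** *Let $a$ be a zero of $\mathrm{Ai}$, and let $p(t,x)=e^{t^3/3-t(x+a)}\mathrm{Ai}(x+a)$. For every real $s$,*

$$\int_0^\infty \mathbb P(S_s>x)\,p(s,x)\,dx=\mathrm{Ai}'(a)\int_{-\infty}^s e^{t^3/3-at}\,dt. \tag{3}$$

*Proof.* We have $p_t=(t^2-x-a)p$, and Airy's equation gives $(\partial_x+t)^2p=(x+a)p$. Adding these,

$$p_t+2tp_x+p_{xx}=0.$$

Put $U(t,x)=\int_0^xp(t,y)\,dy$. Integrating the last equation over $[0,x]$ and using $p(t,0)=0$, we get

$$U_t+2tU_x+U_{xx}=p_x(t,0)=\mathrm{Ai}'(a)\,e^{t^3/3-at},\qquad U(t,0)=U_x(t,0)=0.$$

Fix $r<s$. For $t\ge r$ let

$$\ell_t=\max_{r\le u\le t}(Y_u-Y_r),\qquad R_t=\ell_t-(Y_t-Y_r)\ge0.$$

These processes are adapted to the Brownian motion $(B_t-B_r)_{t\ge r}$. We have $R_r=0$, $dR_t=2t\,dt-dB_t+d\ell_t$ and $d\langle R\rangle_t=2\,dt$. Itô's formula gives

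$$U(s,R_s)=\mathrm{Ai}'(a)\int_r^se^{t^3/3-at}\,dt-\int_r^sp(t,R_t)\,dB_t+\int_r^sp(t,R_t)\,d\ell_t .$$

The last integral vanishes, because $\ell$ increases only when $R=0$, and $p(t,0)=0$. The stochastic integral has mean zero, because $p$ is bounded on $[r,s]\times[0,\infty)$. Hence

$$\mathbb E\,U(s,R_s)=\mathrm{Ai}'(a)\int_r^se^{t^3/3-at}\,dt .$$

Let $r\to-\infty$. Then $R_s\to S_s$ almost surely, and $U(s,\cdot)$ is bounded and continuous. So the left side tends to $\mathbb E\,U(s,S_s)$, which is the left side of (3) by Fubini's theorem. ∎

### 2.2. The Airy basis

Put

$$e_0(x)=\frac{\mathrm{Ai}(x)}{\mathrm{Ai}(0)},\qquad e_k(x)=\frac{\mathrm{Ai}(x+a_k)}{\mathrm{Ai}'(a_k)}\quad(k\ge1).$$

For $k\ge1$ we have $e_k''=(x+a_k)e_k$, $e_k(0)=0$ and $e_k'(0)=1$. If $u(x)=\mathrm{Ai}(x+w)$, then $(u'e_k-ue_k')'=(w-a_k)ue_k$. Therefore

$$\int_0^\infty \mathrm{Ai}(x+w)\,e_k(x)\,dx=\frac{\mathrm{Ai}(w)}{w-a_k},\qquad w\ne a_k. \tag{4}$$

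**Lemma 3** (classical). *The functions $e_k$, $k\ge1$, are uniformly bounded and form an orthonormal basis of $L^2$.*

*Proof.* Taking $w=a_j$ and $w\to a_k$ in (4) gives orthonormality. In particular $\mathrm{Ai}'(a_k)^2=\int_{a_k}^\infty\mathrm{Ai}^2\ge\int_0^\infty\mathrm{Ai}^2$, which gives the uniform bound.

For completeness, let $V$ be the Hilbert space of locally absolutely continuous $u$ on $[0,\infty)$ with $u(0)=0$ and $\|u\|_V^2=\int_0^\infty(u'^2+xu^2)\,dx<\infty$. On its unit ball, $|u(x)-u(y)|\le|x-y|^{1/2}$ and $\int_K^\infty u^2\le1/K$. By Arzelà–Ascoli, the inclusion $J:V\to L^2$ is compact. Its range is dense, so $JJ^*$ is compact, positive and injective. Thus $L^2$ has an orthonormal basis of eigenfunctions of $JJ^*$.

An eigenfunction $u$ with eigenvalue $1/\lambda$ lies in $V$ and satisfies $\langle u,v\rangle_V=\lambda\langle u,v\rangle$ for all $v\in V$. Hence $u''=(x-\lambda)u$. Since $u\in L^2$, it is a multiple of $\mathrm{Ai}(x-\lambda)$ by (A1). Since $u(0)=0$, it is a multiple of some $e_k$ with $k\ge1$. ∎

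### 2.3. Summing the expansion

Lemma 2 with $s=0$, and (4) with $w=0$, say that

$$\langle g,e_k\rangle=h_k,\qquad \langle e_0,e_k\rangle=-1/a_k\qquad(k\ge1).$$

By Lemma 3, with convergence in $L^2$,

$$g=\sum_{k\ge1}h_ke_k,\qquad g=e_0+\sum_{k\ge1}\varphi_ke_k. \tag{5}$$

These are (1) and (2) after rescaling. It remains to prove the pointwise statements.

**The second series.** Since $-1/a_k=\int_0^\infty e^{a_kt}\,dt$,

$$|\varphi_k|=\int_0^\infty e^{a_kt}\big(1-e^{-t^3/3}\big)\,dt\le\int_0^\infty e^{a_kt}\,\frac{t^3}3\,dt=\frac2{a_k^4}=O(k^{-8/3}). \tag{6}$$

So the second series in (5) converges absolutely and uniformly on $[0,\infty)$. Its sum is continuous and equals the right-continuous function $g$ almost everywhere, hence everywhere. This proves (2).

**The first series.** The following estimates are uniform for $x$ in bounded subsets of $[0,\infty)$. Put $\omega_k=\sqrt{-a_k}$. Variation of constants in $e_k''+\omega_k^2e_k=xe_k$ gives

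$$e_k(x)=\frac{\sin\omega_kx}{\omega_k}+\frac1{\omega_k}\int_0^x\sin\big(\omega_k(x-y)\big)\,y\,e_k(y)\,dy. \tag{7}$$

The $e_k$ are uniformly bounded, so (7) shows that $e_k=O(\omega_k^{-1})$. Inserting this in (7) gives $e_k(x)=\omega_k^{-1}\sin\omega_kx+O(\omega_k^{-2})$.

By (6), $h_k=\omega_k^{-2}+O(\omega_k^{-8})$. By (A2), $\omega_k=ct^{1/3}(1+O(1/k))$ for $k\le t\le k+1$, where $c=(3\pi/2)^{1/3}$. Hence

$$h_ke_k(x)=\frac{2}{3\pi t}\sin\big(cxt^{1/3}\big)+O(k^{-4/3}),\qquad k\le t\le k+1.$$

Integrate over $t\in[k,k+1]$, sum over $k$, and substitute $u=cxt^{1/3}$. For $x>0$ and $n>m$ this gives

$$\sum_{k=m}^{n-1}h_ke_k(x)=\frac2\pi\int_{cxm^{1/3}}^{cxn^{1/3}}\frac{\sin u}{u}\,du+O(m^{-1/3}).$$

The same formula holds with $|h_ke_k(x)|$ on the left and $|\sin u|$ on the right.

Since $\int^\infty u^{-1}\sin u\,du$ converges, the first series in (5) converges locally uniformly on $(0,\infty)$. Its sum is therefore continuous and equals $g$ everywhere on $(0,\infty)$. Since $\int^\infty u^{-1}|\sin u|\,du=\infty$, the series is not absolutely convergent for any $x>0$. Theorem 1 is proved. ∎

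## 3. The Daniels–Skyrme formula

From here on we use three more formulas from [AS, §10.4].

**(A3)** $\int_0^\infty\mathrm{Ai}=\frac13$, and $\int_z^\infty\mathrm{Ai}=1+\pi\big(\mathrm{Ai}'(z)\mathrm{Hi}(z)-\mathrm{Ai}(z)\mathrm{Hi}'(z)\big)$.

**(A4)** $\mathrm{Ai}(z)\sim\frac1{2\sqrt\pi}z^{-1/4}e^{-\frac23z^{3/2}}$ as $z\to\infty$, uniformly in $|\arg z|\le2\pi/3$.

**(A5)** $\mathrm{Ai}(ze^{\pm2\pi i/3})=\frac12e^{\pm\pi i/3}\big(\mathrm{Ai}(z)\mp i\,\mathrm{Bi}(z)\big)$.

**Theorem 4** ([DS]; [JLM, Theorem 2.1]). *With $\mathrm{Ai}$ and $\mathrm{Bi}$ evaluated at $t$ in the integrals over $(0,\infty)$,*

$$\begin{aligned}
2^{1/3}\,\mathbb EM&=-\frac1{2\pi i}\int_{-i\infty}^{i\infty}\frac{z\,dz}{\mathrm{Ai}(z)^2}
=2\,\mathrm{Re}\Big[(1+i\sqrt3)\int_0^\infty\frac{\mathrm{Ai}}{\mathrm{Ai}+i\,\mathrm{Bi}}\,dt\Big]\\
&=2\int_0^\infty\frac{\mathrm{Ai}^2+\sqrt3\,\mathrm{Ai}\,\mathrm{Bi}}{\mathrm{Ai}^2+\mathrm{Bi}^2}\,dt
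=\frac2\pi\int_0^\infty\frac{\sqrt3\,\mathrm{Bi}^2-\sqrt3\,\mathrm{Ai}^2+2\,\mathrm{Ai}\,\mathrm{Bi}}{(\mathrm{Ai}^2+\mathrm{Bi}^2)^2}\,t\,dt .
\end{aligned}$$

The proof in [JLM] starts from Groeneboom's joint density of the maximum and its location. We instead verify a formula for the law of $S_s$ by comparing coefficients with Lemma 2. That formula, (11) below, is a rescaled form of [GLT, Theorem 2.1(ii)].

*Proof.* Define

$$\Lambda[\psi]=\frac1{2\pi i}\int_{-i\infty}^{i\infty}\frac{\psi(z)}{\mathrm{Ai}(z)^2}\,dz,\qquad q_t(z)=e^{tz-t^3/3}\mathrm{Ai}(z),\qquad Q_t(z)=\int_0^\infty q_t(z+u)\,du.$$

The functional $\Lambda$ always acts on the variable $z$.

**Step 1: bounds.** By (A2) and (A4), $|\mathrm{Ai}(z)|$ is bounded above and below on $\mathrm{Re}\,z\ge0$ by positive multiples of $(1+|z|)^{-1/4}\exp(-\frac23\mathrm{Re}\,z^{3/2})$. For imaginary $z$ the exponential factor is $\exp(\frac{\sqrt2}3|z|^{3/2})$, so $1/\mathrm{Ai}$ decays faster than exponentially on the imaginary axis.

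For imaginary $z$ and $u\ge0$ we have $\mathrm{Re}\sqrt{z+u}\ge\sqrt u$. Integrating this in $u$ gives $|\mathrm{Ai}(z+u)|\le C|\mathrm{Ai}(z)|e^{-\frac23u^{3/2}}$. Therefore

$$\int_x^\infty|q_t(z+u)|\,du\le C_s\,e^{-t^3/3}\,e^{-x}\,|\mathrm{Ai}(z)|\qquad(z\in i\mathbb R,\ x\ge0,\ t\le s). \tag{8}$$

This bound justifies the changes of order of integration below.

**Step 2: $\Lambda[Q_t]=1$ for all real $t$.** Let $\rho=\pi(\mathrm{Bi}/\mathrm{Ai}-i)$, so that $\rho'=\mathrm{Ai}^{-2}$. By (A5), $\rho(z)$ is a constant multiple of $\mathrm{Ai}(ze^{-2\pi i/3})/\mathrm{Ai}(z)$. By (A4), it decays faster than exponentially in the sector $\pi/2\le\arg z\le2\pi/3$. Conjugation symmetry gives

$$\Lambda[1]=\frac1\pi\,\mathrm{Im}\int_0^{i\infty}\rho'(z)\,dz=-\frac1\pi\,\mathrm{Im}\,\rho(0)=1.$$

The function $(z-t^2)q_t(z)$ is the $z$-derivative of $e^{tz-t^3/3}(\mathrm{Ai}'(z)-t\,\mathrm{Ai}(z))$. Hence, with primes denoting $d/dz$,

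$$\partial_tQ_t(z)=\int_0^\infty(z+u-t^2)\,q_t(z+u)\,du=\mathrm{Ai}(z)^2\Big(\frac{e^{tz-t^3/3}}{\mathrm{Ai}(z)}\Big)'. \tag{9}$$

Put $H_t(z)=\int_t^\infty e^{uz-u^3/3}\,du$. Then

$$Q_t=1-\mathrm{Ai}^2\,(H_t/\mathrm{Ai})', \tag{10}$$

because the two sides agree at $t=0$ by (A3) and have the same $t$-derivative by (9). On the imaginary axis $|H_t|\le\int_t^\infty e^{-u^3/3}\,du$, so $H_t/\mathrm{Ai}$ vanishes at $\pm i\infty$. Thus $\Lambda[Q_t]=\Lambda[1]=1$.

**Step 3: the law of $S_s$.** We claim that

$$\mathbb P(S_s>x)=\Lambda[Q_s(z+x)]\qquad(s\ge0,\ x\ge0). \tag{11}$$

Let $a$ and $p$ be as in Lemma 2, and let $z$ be imaginary. Formula (4) holds for complex $w$, with the same proof. Using it with $w=z+u$, we get

$$\begin{aligned}
\int_0^\infty Q_s(z+x)\,p(s,x)\,dx
&=\mathrm{Ai}'(a)\int_0^\infty\frac{e^{s(z+u-a)}}{z+u-a}\,\mathrm{Ai}(z+u)\,du\\
&=\mathrm{Ai}'(a)\int_{-\infty}^se^{t^3/3-at}\,Q_t(z)\,dt .
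\end{aligned}$$

The second equality uses $e^{s\zeta}/\zeta=\int_{-\infty}^se^{t\zeta}\,dt$ for $\mathrm{Re}\,\zeta>0$.

Now apply $\Lambda$. By Step 2, the right side becomes the right side of (3). So the difference of the two sides of (11), multiplied by $e^{-sx}$, is an $L^2$ function orthogonal to every $e_k$, $k\ge1$. It is also right-continuous, so Lemma 3 proves (11).

**Step 4: the mean.** Integrate (11) over $x$. By (9), $\Lambda[\partial_sQ_s]=0$ and

$$\mathbb ES_s=\Lambda\Big[\int_0^\infty u\,q_s(z+u)\,du\Big]=\Lambda\big[\partial_sQ_s+(s^2-z)Q_s\big]=s^2-\Lambda[zQ_s].$$

Since $\mathbb EY_s=-s^2$, formula (10) and an integration by parts give

$$\mathbb E\max_{t\le s}Y_t=-\Lambda[zQ_s]=-\Lambda[z]-\frac1{2\pi i}\int_{-i\infty}^{i\infty}\frac{H_s(z)}{\mathrm{Ai}(z)}\,dz .$$

As $s\to\infty$, $H_s\to0$ uniformly on the imaginary axis, and the left side increases to $2^{1/3}\mathbb EM$. This proves the first formula.

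**Step 5: the other forms.** This calculation follows [JLM, Section 5]. Let $\eta=e^{2\pi i/3}$. By (A5), $\rho(\eta t)=-4\pi i\,\mathrm{Ai}(t)/(\mathrm{Ai}(t)-i\,\mathrm{Bi}(t))$. Integrating by parts and rotating the ray of integration,

$$-\Lambda[z]=\frac1\pi\,\mathrm{Im}\int_0^{i\infty}\rho(z)\,dz=\frac1\pi\,\mathrm{Im}\int_0^\infty\eta\,\rho(\eta t)\,dt=2\,\mathrm{Re}\Big[(1-i\sqrt3)\int_0^\infty\frac{\mathrm{Ai}}{\mathrm{Ai}-i\,\mathrm{Bi}}\,dt\Big].$$

Conjugating the bracket gives the second formula, and writing out its real part gives the third. For the fourth, integrate the second by parts using

$$\Big(\frac{\mathrm{Ai}}{\mathrm{Ai}+i\,\mathrm{Bi}}\Big)'=-\frac{i}{\pi(\mathrm{Ai}+i\,\mathrm{Bi})^2},$$

and take the real part. ∎

## 4. Densities and moments

As in [JLM], the remaining formulas follow by differentiating and integrating (2) termwise.

**Corollary 5** ([JLM, Theorem 2.4]). *$N$ and $M$ have densities that are infinitely differentiable on $(0,\infty)$. They are $f_M=2(1-G)f_N$ and*

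$$f_N(x)=-2^{1/3}\Big(\frac{\mathrm{Ai}'(2^{1/3}x)}{\mathrm{Ai}(0)}+\sum_{k\ge1}\varphi_k\frac{\mathrm{Ai}'(a_k+2^{1/3}x)}{\mathrm{Ai}'(a_k)}\Big).$$

*Proof.* Differentiating (7) shows that the $e_k'$ are uniformly bounded on bounded sets. By (6), we may differentiate (2) termwise on $[0,\infty)$. Also, (2) gives $G(0)=1$. This proves the formulas.

For smoothness, use $g(x)=\Lambda[Q_0(z+x)]$ from (11). For imaginary $z$, and complex $x$ with $\mathrm{Re}\,x>0$ and $|\mathrm{Im}\,x|<1$, Step 1 gives

$$|Q_0(z+x)|\le C\exp\big(\tfrac{\sqrt2}3(|z|+1)^{3/2}\big).$$

This is integrable against $|\mathrm{Ai}(z)|^{-2}$, so $g$ extends analytically to that half-strip. ∎

Put $\kappa=\mathrm{Ai}'(0)/\mathrm{Ai}(0)$, $b_k=\pi\,\mathrm{Bi}(a_k)$ and $\gamma_k=b_k-h_k$. Thus $\gamma_k=\pi\,\mathrm{Gi}(a_k)$, where $\mathrm{Gi}=\mathrm{Bi}-\mathrm{Hi}$.

**Corollary 6** ([JLM, Theorem 2.6]). *With absolutely convergent sums over positive indices,*

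$$\begin{aligned}
2^{1/3}\,\mathbb EN&=\frac1{3\,\mathrm{Ai}(0)}-\sum_k\varphi_k\gamma_k,\\
2^{1/3}\,\mathbb EM&=\frac2{3\,\mathrm{Ai}(0)}-\kappa^2-\sum_k\varphi_k(2b_k-\varphi_k),\\
2^{2/3}\,\mathbb EN^2&=-2\kappa+2\sum_k\varphi_k(a_k\gamma_k-1)=-2\kappa+2\sum_ka_k\varphi_k(b_k-\varphi_k),\\
2^{2/3}\,\mathbb EM^2&=-\frac{10}3\kappa+4\sum_k\varphi_k\Big(a_kb_k-\frac23a_k\varphi_k+\frac2{a_k^3}+\frac{2\kappa}{a_k^2}\Big)+8\sum_{j<k}\frac{\varphi_j\varphi_k}{(a_j-a_k)^2}.
\end{aligned}$$

*Proof.* All integrals are over $(0,\infty)$. The four left sides equal $\int g$, $\int(2g-g^2)$, $2\int xg$ and $2\int x(2g-g^2)$.

We have $|e_k(x)|\le C|\mathrm{Ai}(x+a_k)|$, so $\int(1+x)|e_k|=O(a_k^2)$ by (A1). By (6) and (A2), the series $g=e_0+\sum\varphi_ke_k$ converges absolutely both in $L^1((1+x)\,dx)$ and in the supremum norm. So it and its square may be integrated termwise against $1$ and $x$, and the resulting sums converge absolutely.

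Besides orthonormality, we need the following values, where $j,k\ge1$ and $j\ne k$.

| $f$ | $e_0$ | $e_k$ | $e_0^2$ | $e_k^2$ | $e_0e_k$ | $e_je_k$ |
|---|---|---|---|---|---|---|
| $\int f$ | $\frac1{3\mathrm{Ai}(0)}$ | $-\gamma_k$ | $\kappa^2$ | $1$ | $-\frac1{a_k}$ | $0$ |
| $\int xf$ | $-\kappa$ | $a_k\gamma_k-1$ | $-\frac\kappa3$ | $-\frac23a_k$ | $-\frac2{a_k^3}-\frac{2\kappa}{a_k^2}$ | $-\frac2{(a_j-a_k)^2}$ |

To check them, set $a_0=0$, and let $v=e_k$ and $y=x+a_k$ for some $k\ge0$. The first two columns follow from (A3), from $1/\mathrm{Ai}'(a_k)=-b_k$ for $k\ge1$, and from $yv=v''$. The next two follow from

$$v^2=(yv^2-v'^2)',\qquad 3yv^2=(y^2v^2-yv'^2+vv')'.$$

For the last two, let $u=e_j$ with $0\le j<k$, and put $d=a_j-a_k$ and $\Delta=u'v-uv'$. Then

$$\Delta'=d\,uv,\qquad \big((y+\tfrac d2)uv-u'v'\big)'=uv+\tfrac d2\Delta .$$

Integrating the second identity, and using $\int\Delta=-d\int xuv$, gives $\int xuv=2d^{-2}\big(\int uv-u'(0)\big)$. Here $\int uv$ is known from (4).

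Substituting the table and using $\gamma_k=b_k-\varphi_k+1/a_k$ gives the four formulas. ∎

## References

[AS] M. Abramowitz and I. A. Stegun (eds.), *Handbook of Mathematical Functions*, Dover, 1972.

[DS] H. E. Daniels and T. H. R. Skyrme, The maximum of a random walk whose mean path has a maximum, *Adv. Appl. Probab.* 17 (1985), 85–99.

[G1] P. Groeneboom, Brownian motion with a parabolic drift and Airy functions, *Probab. Theory Related Fields* 81 (1989), 79–109.

[G2] P. Groeneboom, The maximum of Brownian motion minus a parabola, *Electron. J. Probab.* 15 (2010), 1930–1937.

[GLT] P. Groeneboom, S. Lalley and N. Temme, Chernoff's distribution and differential equations of parabolic and Airy type, *J. Math. Anal. Appl.* 423 (2015), 1804–1824. Numbering follows arXiv:1305.6053.

[GT] P. Groeneboom and N. M. Temme, The tail of the maximum of Brownian motion minus a parabola, *Electron. Commun. Probab.* 16 (2011), 458–466.

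[H] J. M. Harrison, *Brownian Motion and Stochastic Flow Systems*, Wiley, 1985.

[JLM] S. Janson, G. Louchard and A. Martin-Löf, The maximum of Brownian motion with parabolic drift, *Electron. J. Probab.* 15 (2010), 1893–1929. Numbering follows arXiv:1002.0497.

[K] C. Knessl, Exact and asymptotic solutions to a PDE that arises in time-dependent queues, *Adv. Appl. Probab.* 32 (2000), 256–283.

[N] G. F. Newell, Queues with time-dependent arrival rates I: the transition through saturation, *J. Appl. Probab.* 5 (1968), 436–451.

[S] P. Salminen, On the first hitting time and the last exit time for a Brownian motion to/from a moving boundary, *Adv. Appl. Probab.* 20 (1988), 411–426.
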